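\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem*{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\cx{{\mathbb C}}
\def\rat{{\mathbb Q}}
\def\LL{{\mathbb L}}
\def\h{{\mathfrak h}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\NS}{NS}

\title{Derived equivalent Calabi--Yau varieties, zero-cycles, and Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlov conjectured that the derived category of a smooth projective variety determines its rational Chow motive. Achter, Casalaina-Martin and Vial established consequences of this for the cohomology and the algebraic representatives of threefolds. We prove the conjecture itself, over any subfield of $\cx$, when one of the two varieties is a Calabi--Yau threefold given by one of the standard constructions in Fano, toric or flag varieties. We also prove it for all smooth complete intersections in projective space. Nothing is assumed about the other variety or about the equivalence.
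\end{abstract}

\maketitle

\section*{Introduction}

Smooth projective varieties $X$ and $Y$ over a field $K$ are \emph{derived equivalent} if $D^b(X)$ and $D^b(Y)$ are equivalent as $K$-linear triangulated categories. An equivalence identifies the total rational Chow groups of $X$ and $Y$, but it mixes cycles of different codimensions. One expects that the mixing can be undone.

\begin{con}[Orlov \cite{orlov}]
Derived equivalent smooth projective varieties have isomorphic Chow motives with rational coefficients.
\end{con}

This is known when the canonical bundle or its dual is ample \cite{BO}, and in dimension at most two \cite{huyK3,FV}. In dimension three, the following consequences of the conjecture are known.

\begin{teoalpha}[Achter--Casalaina-Martin--Vial \cite{ACMV}]\label{T:acmv}
Let $X$ and $Y$ be derived equivalent smooth projective threefolds over a perfect field $K$. In each degree, their $\ell$-adic cohomology groups are isomorphic Galois modules and their algebraic representatives are isogenous. If $K\subseteq\cx$, their rational Hodge structures are isomorphic as well, and all these isomorphisms can be taken to respect the geometric coniveau filtration.
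\end{teoalpha}

These invariants do not see the kernel of the Abel--Jacobi map, which is infinite-dimensional for zero-cycles on a Calabi--Yau threefold. Our aim is to replace the conclusions of Theorem \ref{T:acmv} by an isomorphism of Chow motives for a large class of such threefolds, and to obtain similar results in higher dimension.

A \emph{system} $(Z,\V,W)$ consists of a smooth projective complex variety $Z$, a vector bundle $\V$ on $Z$, and a space $W\subseteq H^0(Z,\V)$ that generates $\V$. Its \emph{generic zero locus} is a smooth projective scheme over the function field $\cx(W)$. We consider two types of systems.
\begin{enumerate}
\item[(I)] $Z$ is rationally connected, and $W\to\V_x\oplus\V_y$ is onto for general $x\in Z$ and all $y\neq x$.
\item[(II)] $Z=Z_1\times Z_2$, where $Z_1$ is toric and $Z_2=G/P$ is a flag variety (either may be a point). The bundle is $\V=\bigoplus_i L_i\boxtimes\V_i$, with the $L_i$ nef line bundles and the $\V_i$ globally generated homogeneous bundles, and $W=H^0(Z,\V)$.
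\end{enumerate}
A Calabi--Yau threefold $X$ over $K\subseteq\cx$ is \emph{of linear type} if $X_\cx$ is a fiber of a smooth projective family over a smooth variety $B$ with the following property: for some system of type (I) or (II) and some dominant map $B\dashrightarrow W$, the geometric generic fiber of the family is birational to the base change of the generic zero locus.

\begin{teoalpha}\label{T:main}
Let $X$ and $Y$ be derived equivalent smooth projective varieties over a field $K\subseteq\cx$. The rational Chow motives of $X$ and $Y$ are isomorphic over $K$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a Calabi--Yau threefold of linear type.
\item[(b)] $X$ is a complete intersection in $\mathbb P^N_K$, of any dimension.
\item[(c)] $K=\cx$; $X$ is a Calabi--Yau complete intersection of very ample divisors in a smooth projective variety whose motive is a sum of Lefschetz motives; and either $\dim X\le 6$, or $X$ and $Y$ have the same Betti numbers.
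\end{enumerate}
\end{teoalpha}

The variety $X$ need not be general in its family. Part (a) applies to every smooth Calabi--Yau threefold that is
\begin{itemize}
\item a complete intersection of very ample divisors in some smooth projective variety (which is then Fano, hence rationally connected);
\item a complete intersection of nef divisors in a smooth projective toric variety, for instance in a product of projective spaces;
\item a member of one of the families of Batyrev \cite{batyrev} and Batyrev--Borisov \cite{BB} (take for $Z$ a toric resolution of the ambient space); or
\item the zero locus of a regular section of a globally generated homogeneous bundle on a flag variety.
\end{itemize}

The proof has three steps. We first reduce the problem for a Calabi--Yau threefold to the nilpotence of certain correspondences acting on its zero-cycles (\S\ref{S:zero}). We cannot check this condition on a given $X$. However, the equivalence deforms along with $X$, and isomorphisms of motives specialize, so it is enough to check it on a geometric generic fiber (\S\ref{S:def}). Finally, we study correspondences over $\cx(W)$, and pass to the algebraic closure by a theorem of Bergman and Isaacs on group actions on rings (\S\ref{S:linear}). Complete intersections of higher dimension are treated in \S\ref{S:ci}. We do not prove the conjecture for all Calabi--Yau threefolds; Remark \ref{R:bloch} describes what is missing.

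The closest earlier results concern particular pairs of Calabi--Yau varieties, whose motives Laterveer compared using the explicit geometry of the pair \cite{lat1,lat2}. Fu and Vial \cite{FV} treat threefolds and fourfolds whose Chow group of zero-cycles is representable. For holomorphic symplectic varieties see \cite{MSY,abuaf2}, and for Hodge numbers see \cite{abuaf}. Ma, Tu and Yang \cite{MTY} show that on a Calabi--Yau threefold the middle component of the Mukai vector can fail to be an isomorphism of motives, even after twisting by line bundles. In case (a) we show that it is always an isomorphism on the summands of degree three.

The bookkeeping with degrees in \S\ref{S:zero} extends that of Huybrechts \cite{huyK3}, and the deformation of kernels follows \cite{toda,HMS}. The method of spreading cycles over a linear system is due to Voisin \cite{voisinCI,voisinCB}; see also \cite{FLV}. The convolution algebra in Lemma \ref{L:dual} is borrowed from Springer theory \cite{CG,CoHa}.

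\subsection*{Notation}
From now on fields have characteristic zero, varieties are geometrically integral, and Chow groups and motives have rational coefficients. We write $\h(X)$ for the motive of $X$ and $\LL$ for the Lefschetz motive. A smooth projective variety of dimension $n\geq3$ is \emph{Calabi--Yau} if its canonical bundle is trivial and $H^i(\O)=0$ for $0<i<n$.

For $X$ and $Y$ of dimension $n$, put $\Corr^r(X,Y)=\CH^{n+r}(X\times Y)$. The component of degree $r$ of a correspondence $\Gamma$ is $\Gamma_r$, its transpose is $\Gamma^t$, and composition is written as a product. One has $\Gamma(\alpha\times\beta)\Gamma'=(\Gamma'^{\,t})_*\alpha\times\Gamma_*\beta$. The products $\alpha\times\beta$ of two homologically trivial classes therefore span a graded ideal $\mathcal D(X)\subseteq\Corr^*(X,X)$ of square zero.

A derived equivalence has a kernel $E\in D^b(X\times Y)$. We write $v$ for the Mukai vector $\operatorname{ch}(E)\sqrt{\operatorname{td}_{X\times Y}}$, and $w$ for that of the inverse kernel. Then $wv=\Delta_X$ and $vw=\Delta_Y$; see \cite{orlov} or \cite[\S1]{ACMV}.

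Rational Chow groups inject under field extensions and satisfy Galois descent. Consequently, a morphism of motives over $K\subseteq\cx$ that is invertible over $\cx$ is invertible over $K$. Indeed, its inverse can be spread out and specialized to $\bar K$, and is then Galois invariant by uniqueness.

\section{Derived equivalence and zero-cycles}\label{S:zero}

Let $V$ be a smooth projective threefold over a field $F$ with $H^1(\O_V)=H^2(\O_V)=0$, and let $L$ be an ample class. Then $\pic(V_{\bar F})_\rat=\NS(V_{\bar F})_\rat$, and this group spans the second cohomology. Choose a basis $(D_i)$ of it, let $(D_i^*)$ be the dual basis for the form $\deg(LDD')$, and put $o=L^3/\deg L^3$. The correspondence
\[
\pi_V=\Delta_V-o\times V-V\times o-\sum_i\,(D_i\times LD_i^*+LD_i^*\times D_i)
\]
does not depend on the basis, so it is defined over $F$. It is a symmetric idempotent, it projects the cohomology onto $H^3$, and it kills $\CH^0$ and $\CH^1$. Setting $\h^3(V)=(V,\pi_V)$ and viewing $\NS(V_{\bar F})_\rat$ as an Artin motive, we have
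\begin{equation}\label{E:dec}
\h(V)\simeq \mathbf 1\oplus\LL^3\oplus\big(\NS(V_{\bar F})_\rat\otimes(\LL\oplus\LL^2)\big)\oplus\h^3(V).
\end{equation}

Let $I(V)\subseteq\Corr^0(V,V)$ consist of the classes supported on $D\times V$ for some divisor $D$. These are the classes that kill all zero-cycles over all extensions of $F$, so $I(V)$ and its transpose $I(V)^t$ are two-sided ideals. Consider the ring
\[
R(V)=\Corr^0(V,V)/I(V)=\CH_0(V_{F(V)}).
\]
We denote by $J(V)\subseteq R(V)$ the two-sided ideal of zero-cycles of degree zero that lie in the image of $I(V)^t$. Conjugation by the graph of a birational map shows that the pair $(R(V),J(V))$ is a birational invariant; compare \cite[Ex.~16.1.2, 16.1.11]{fulton}.

A variety derived equivalent to a Calabi--Yau threefold is again one. Indeed, it is a threefold with trivial canonical bundle, its first Betti number vanishes by Theorem \ref{T:acmv}, and Serre duality then gives $H^2(\O)=0$.

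\begin{pro}\label{P:crit}
Let $X$ and $Y$ be derived equivalent Calabi--Yau threefolds over an algebraically closed field. If every element of $J(X)$ is nilpotent, then $\pi_Yv_0\pi_X\colon\h^3(X)\to\h^3(Y)$ is an isomorphism.
\end{pro}

\begin{proof}
Take any $\gamma\in\pi_Y\Corr^{-1}(X,Y)\pi_X$ and $u\in\pi_X\Corr^{1}(Y,X)\pi_Y$. We claim that $u\gamma$ and $\gamma u$ are nilpotent.

The cycle $u$ has dimension two, so it is supported on $Y\times D$ for a divisor $D\subset X$. Hence $u\gamma\in I(X)^t$. Since $u\gamma=\pi_Xu\gamma$, its class in $R(X)$ has degree zero, and so lies in $J(X)$. By hypothesis, some power $(u\gamma)^m$ is supported on $D'\times X$ for a divisor $D'$. Then $\gamma(u\gamma)^m\in\CH^2(X\times Y)$ is supported on $D'\times Y$, and is the push-forward of a divisor class on $\widetilde D'\times Y$, where $\widetilde D'$ is a resolution of $D'$. As $\pic^0(Y)=0$, it is a sum of classes $\alpha\times\beta$ with $\beta\in\CH^{\leq1}(Y)$. These are killed by $\pi_Y$. Thus $\gamma(u\gamma)^m=0$, which proves the claim.

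For fixed $\gamma$, the elements $u\gamma$ form a nil left ideal of $\End(\h^3(X))$, and the elements $\gamma u$ form a nil right ideal of $\End(\h^3(Y))$. Both are therefore contained in the Jacobson radicals. By transposition, the same holds for the two composites of a correspondence of degree $-1$ from $\h^3(Y)$ to $\h^3(X)$ with one of degree $1$ in the opposite direction.

Now put $\bar v=\pi_Yv\pi_X$ and $\bar w=\pi_Xw\pi_Y$. Classes of codimension at most one on $X\times Y$ are sums of products of classes of codimension at most one. Hence $\bar v_r=\bar w_r=0$ for $r\leq-2$. Moreover
\[
\pi_X-\bar w\bar v=\pi_Xw(\Delta_Y-\pi_Y)v\pi_X\in\mathcal D(X),
\]
because $\pi_X$ sends every cycle to a homologically trivial one. Taking components of degree zero gives
\[
\bar w_0\bar v_0\equiv\pi_X-\bar w_1\bar v_{-1}-\bar w_{-1}\bar v_1\pmod{\mathcal D(X)}.
\]
So $\bar w_0\bar v_0$ is the identity modulo the radical of $\End(\h^3(X))$, and is invertible. The same computation shows that $\bar v_0\bar w_0$ is invertible.
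\end{proof}

\begin{rem}\label{R:bloch}
The hypothesis served only to show that $u\gamma$ is nilpotent. The two-dimensional cycle $u$ factors through a smooth projective surface $S$, possibly disconnected, and $\gamma$ is homologically trivial. Orlov's conjecture for all Calabi--Yau threefolds in characteristic zero would thus follow if every homologically trivial element of $\CH^2(S\times S)$ were nilpotent. This is a form of Bloch's conjecture. The recent proof of Bloch's conjecture for surfaces with $p_g=0$ \cite{bloch} does not suffice, since we have no control over $p_g(S)$.
\end{rem}

\section{Derived equivalence and deformations}\label{S:def}

\begin{pro}\label{P:def}
Let $\mathcal X\to B$ be a smooth projective family over a smooth complex variety, and suppose that $X=\mathcal X_b$ is Calabi--Yau. Let $E$ be the kernel of an equivalence $D^b(X)\simeq D^b(Y)$, and fix ample line bundles on $X$ and $Y$. Then there are
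\begin{itemize}
\item a smooth variety $B'$, a dominant morphism $B'\to B$, and a point $b'$ over $b$;
\item a smooth projective family $\mathcal Y\to B'$ with $\mathcal Y_{b'}=Y$;
\item a perfect complex $\mathcal E$ on $\mathcal X_{B'}\times_{B'}\mathcal Y$ with $\mathcal E_{b'}=E$,
\end{itemize}
such that $\mathcal E$ induces an equivalence on every geometric fiber, and the two line bundles extend to relatively ample ones.
\end{pro}

\begin{proof}
Let $n=\dim X$. The canonical bundle of $Y$ is trivial. The Hodge number $h^{n-2,0}$ is a derived invariant \cite[Cor.~3.2]{abuaf}, so $H^0(Y,\bigwedge^2T_Y)=H^0(Y,\Omega_Y^{n-2})=0$. By Hodge symmetry and Serre duality, $H^2(Y,\O_Y)=0$. The Hochschild--Kostant--Rosenberg map $H^1(Y,T_Y)\to HH^2(Y)$ is therefore bijective. Convolution with the invertible kernel $E$ identifies $HH^2(Y)$ with $\Ext^2(E,E)$. The resulting isomorphism
\begin{equation}\label{E:at}
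H^1(Y,T_Y)\longrightarrow\Ext^2_{X\times Y}(E,E)
\end{equation}
is, up to sign, contraction with the Atiyah class of $E$ \cite{toda,HMS}.

We lift $(Y,E)$ over the Artinian quotients of $\widehat\O_{B,b}$ by induction. Let $A'\to A$ be a surjection of such quotients with one-dimensional kernel, and suppose $(\mathcal Y_A,\mathcal E_A)$ has been constructed. By the Bogomolov--Tian--Todorov theorem, $\mathcal Y_A$ has a lift $\mathcal Y_{A'}$. The obstruction to lifting $\mathcal E_A$ to $\mathcal X_{A'}\times_{A'}\mathcal Y_{A'}$ lies in $\Ext^2(E,E)$, and is the product of the truncated Atiyah class with the Kodaira--Spencer class of the thickening \cite{HT}. Changing $\mathcal Y_{A'}$ by an element of $H^1(Y,T_Y)$ thus changes the obstruction, up to sign, by the image of that element under \eqref{E:at}. So we can choose $\mathcal Y_{A'}$ such that $\mathcal E_A$ lifts.

The two line bundles lift as well, since $H^2(\O_X)=H^2(\O_Y)=0$. By Grothendieck's existence theorem and its version for perfect complexes \cite[\S3.6]{lieblich}, all the data algebraize over $\widehat\O_{B,b}$. They descend to a finitely generated subalgebra of $\widehat\O_{B,b}$ containing the coordinate ring of an affine neighborhood of $b$. Let $B'$ be a resolution of its spectrum, and let $b'$ lie over the image of the closed point. A kernel induces an equivalence exactly when the cones of its two adjunction maps vanish. These cones have supports that are proper over $B'$ and miss the fiber over $b'$. Shrinking $B'$ finishes the proof.
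\end{proof}

Let $\Omega$ be an algebraic closure of $\cx(B')$, and write $X_\Omega$ and $Y_\Omega$ for the geometric generic fibers. We will use two standard facts about them.

First, there are specialization maps from the Chow groups of products of these fibers to those of the corresponding products of $X$ and $Y$ \cite[\S20.3]{fulton}. They respect composition of correspondences, and so send isomorphisms of motives to isomorphisms. They send the Mukai vector of $\mathcal E_\Omega$ to that of $E$.

Second, for very general $s\in B'(\cx)$ there is an isomorphism of fields $\Omega\simeq\cx$ that identifies $(X_\Omega,Y_\Omega,\mathcal E_\Omega)$ with the fiber at $s$ \cite[Lem.~2.1]{vial}.

\section{Derived equivalent threefolds of linear type}\label{S:linear}

The partner $Y_\Omega$ need not be defined over $\cx(W)$, which is the field over which we can compute. The following lemma bridges this gap.

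\begin{lem}\label{L:BI}
Let $V$ be a smooth projective variety over a field $F\supseteq\cx$. For extensions $F'$ of $F$, define a non-unital ring $A(F')$ in one of two ways:
\begin{enumerate}
\item[(i)] $A(F')=J(V_{F'})$, where $V$ is a threefold as in \S\ref{S:zero};
\item[(ii)] $A(F')$ is the homologically trivial part of $\pi\Corr^*(V_{F'},V_{F'})\pi$, for a fixed idempotent $\pi\in\Corr^0(V,V)$.
\end{enumerate}
If $A(F)$ is a nilpotent ring, then every element of every $A(F')$ is nilpotent.
\end{lem}

\begin{proof}
Bergman and Isaacs \cite{BI} proved that if a finite group $\Gamma$ acts on a ring $A$ without $|\Gamma|$-torsion, and $A^\Gamma$ is nilpotent, then $A$ is nilpotent. If $F'/F$ is finite Galois with group $\Gamma$, then push-forward of cycles shows that $A(F')^\Gamma=A(F)$. Hence $A(F')$ is nilpotent. This settles the case $F'=\bar F$.

In general, $V$ and $\pi$ are defined over a finitely generated field $F_0\subset F$, and a given element of $A(F')$ is defined over a finitely generated extension $F_1$ of $F_0$. Since $\bar F$ has infinite transcendence degree over $F_0$, there is an $F_0$-embedding $F_1\hookrightarrow\bar F$. We conclude because base change is injective on Chow groups.
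\end{proof}

Fix a system $(Z,\V,W)$, put $F=\cx(W)$, and let $V/F$ be the generic zero locus. Throughout this section we assume that $V$ is geometrically birational to a Calabi--Yau threefold. The universal zero locus
\[
\mathcal U=\{(x,s)\in Z\times W: s(x)=0\}
\]
is a vector bundle over $Z$, and $V$ is the generic fiber of the projective morphism $f\colon\mathcal U\to W$.

\begin{pro}\label{P:I}
For a system of type \textup{(I)}, one has $J(V)^2=0$.
\end{pro}

\begin{proof}
Let $k=\cx(Z)$, let $x\in Z(k)$ be the generic point, and let $W_x\subseteq W_k$ be the space of sections vanishing at $x$. Then $F(V)=k(W_x)$, and $V_{F(V)}$ is the generic fiber of
\[
\{(y,s)\in Z_k\times W_x: s(y)=0\}\longrightarrow W_x .
\]
Away from $y=x$, the source is a vector bundle over $Z_k\smallsetminus\{x\}$. By localization and homotopy invariance, $\CH_0(V_{F(V)})$ is spanned by the point $x$ and by restrictions of classes in $\CH^3(Z_k)$. Such a class has the form $\Gamma_*x$ with $\Gamma\in\CH^3(Z\times Z)$. Since $Z$ is rationally connected, $x$ equals a complex point in $\CH_0(Z_k)$, so the class comes from $\CH^3(Z)$.

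Every element of $R(V)$ is therefore of the form $\lambda\Delta_V+V\times c$ with $\lambda\in\rat$ and $c\in\CH_0(V)$. Suppose it lies in $J(V)$. The ideals $I(V)$ and $I(V)^t$ act as zero on $H^0(V,\Omega^3_V)\neq0$, so $\lambda=0$, and then $\deg c=0$. Finally, $(V\times c')(V\times c)=(\deg c)\,V\times c'=0$.
\end{proof}

For type (II) there may be many more correspondences, and we replace this computation by a duality argument. Put $\Sigma=\mathcal U\times_W\mathcal U$.

\begin{lem}\label{L:tate}
For a system of type \textup{(II)}, the cycle class map
\[
\CH_i(\Sigma)\longrightarrow H^{BM}_{2i}(\Sigma,\rat(-i))
\]
is an isomorphism onto the space of Hodge classes, for all $i$. The function field of $V\times_FV$ is purely transcendental over $\cx$.
\end{lem}

\begin{proof}
Call a complex scheme of finite type \emph{mixed Tate} if its compactly supported motive is mixed Tate. This class contains affine spaces and is stable under products and under passing to vector bundles. If two among a scheme, a closed subscheme and its complement are mixed Tate, so is the third.

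We stratify $Z\times Z$. On a product of two torus orbits of $Z_1$, the pairs that are not separated by $|L_i|$ form either the empty set or a set defined by equations between characters. This is because $H^0(L_i)$ has a basis of monomials. Such a set is a finite union of translates of subtori. The arrangement generated by these translates gives a stratification of $Z_1\times Z_1$. Each stratum is a translate of a subtorus with a union of smaller strata removed, so it is rational and, by induction, mixed Tate. We stratify $Z_2\times Z_2$ by its finitely many $G$-orbits. These are paved by affine spaces, so they too are rational and mixed Tate.

The rank of $W\to\V_x\oplus\V_y$ is constant on the product strata. Indeed, the $i$-th summand of this map is onto if $|L_i|$ separates $x_1$ and $y_1$. Otherwise its rank is that of $H^0(\V_i)\to\V_{i,x_2}\oplus\V_{i,y_2}$. Hence $\Sigma$ is stratified by vector bundles over the product strata, and is mixed Tate. The generic fiber of $\Sigma\to W$ is the integral scheme $V\times_FV$, whose generic point is therefore the generic point of one of these vector bundles. This proves the second assertion.

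Let $M^0\to M^1\to\cdots$ be the weight complex of $\Sigma$ \cite{GS}. The group $\CH_i(\Sigma)$ is the cokernel of $\CH_i(M^1)\to\CH_i(M^0)$. Likewise, the lowest weight part $W_{-2i}H^{BM}_{2i}(\Sigma,\rat)$ is the cokernel of $H_{2i}(M^1)\to H_{2i}(M^0)$. Since $\Sigma$ is mixed Tate, its weight complex is homotopy equivalent to a complex of sums of Lefschetz motives \cite{bondarko}. The cycle class map is thus an isomorphism between these two groups. Cycle classes are Hodge classes, and Hodge classes lie in the lowest weight part, so the first assertion follows.
\end{proof}

\begin{lem}\label{L:dual}
For a system of type \textup{(II)}, the algebra $\Corr^0(V,V)$ is finite-dimensional. For each primitive idempotent $e$ in it, there are an integer $r$ and elements $x\in\Corr^r(V,V)$ and $y\in\Corr^{-r}(V,V)$ with $xy=e$ and $yx=e^t$.
\end{lem}

\begin{proof}
Let $m=\dim\mathcal U$ and $\mathcal R^r=\CH_{m-r}(\Sigma)$. Since $\mathcal U$ is smooth and $f$ is projective, $\mathcal R=\bigoplus_r\mathcal R^r$ is a ring under composition of relative correspondences. Restriction to the generic fiber is a surjective homomorphism $\mathcal R\to\Corr^*(V,V)$. In particular, the first assertion follows from Lemma \ref{L:tate}. There are identifications
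\[
H^{BM}_{2m-2r}(\Sigma,\rat(r-m))=\Hom(Rf_*\rat,Rf_*\rat(r)[2r]),
\]
under which the cycle class map is multiplicative and transposition becomes Verdier duality; see \cite[\S2]{CoHa} and \cite[\S8.6]{CG}.

We now use mixed Hodge modules \cite{saito}. Put $C=f_*\rat^H_{\mathcal U}[m]$. The identification above comes from an isomorphism of complexes of mixed Hodge structures. Hence the forgetful map sends $\Hom(C,C(r)[2r])$ onto the space of Hodge classes. By Lemma \ref{L:tate}, we obtain surjective homomorphisms of graded rings
\[
\bigoplus_r\Hom(C,C(r)[2r])\longrightarrow\mathcal R\longrightarrow\Corr^*(V,V),
\]
which take duality to transposition.

By the decomposition theorem, $C\simeq\bigoplus_\alpha M_\alpha[-k_\alpha]$, where $M_\alpha$ is a simple polarizable Hodge module of weight $m+k_\alpha$. Let $e_\alpha$ be the corresponding projectors. The rings $\End(M_\alpha)$ are division algebras, so the nonzero images of the $e_\alpha$ form a complete set of orthogonal primitive idempotents of $\Corr^0(V,V)$. Every primitive idempotent is conjugate to one of them, so it suffices to treat $e_\alpha$.

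We have $\mathbb DC=C(m)$, and a polarization gives $\mathbb DM_\alpha\simeq M_\alpha(m+k_\alpha)$. The image of the dual projector $e_\alpha^t$ is therefore
\[
\mathbb D(M_\alpha[-k_\alpha])(-m)\simeq\big(M_\alpha[-k_\alpha]\big)(k_\alpha)[2k_\alpha].
\]
This isomorphism and its inverse provide $x$ and $y$, with $r=k_\alpha$.
\end{proof}

The proof of the next lemma is an argument of Voisin \cite{voisinCB}.

\begin{lem}\label{L:codim2}
For a system of type \textup{(II)} and $r>0$, every $y\in\pi_V\Corr^{-r}(V,V)\pi_V$ is algebraically trivial over $\bar F$.
\end{lem}

\begin{proof}
If $r\geq2$, then $y=0$, as in the proof of Proposition \ref{P:crit}. Let $r=1$, so that $y$ has codimension two. Choose a dense open subset $W^0\subseteq W$ over which $f$ is smooth and over which $\pi_V$, $y$ and the identities $\pi_V^2=\pi_V$ and $y=\pi_Vy\pi_V$ spread out. Let $g\colon\Sigma^0\to W^0$ be the restriction of $\Sigma$. The idempotent $\pi_V\times\pi_V$ acts as zero on $R^jg_*\rat$ for $j\neq6$. By the Leray spectral sequence it acts as zero on $H^4(\Sigma^0,\rat)$. So $y$ is homologically trivial on $\Sigma^0$.

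Let $\overline\Sigma$ be a smooth projective compactification of $\Sigma^0$ with simple normal crossing boundary, and extend $y$ to it. The class of the extension is a Hodge class in the image of the second cohomology of the boundary components. By semisimplicity of polarizable Hodge structures and the Lefschetz theorem on $(1,1)$-classes, we can modify the extension along the boundary so that it is homologically trivial. The variety $\overline\Sigma$ is rational by Lemma \ref{L:tate}. Homological and algebraic equivalence therefore agree for cycles of codimension two on it \cite[Thm.~1]{BS}. Restricting to the geometric generic fiber gives the result.
\end{proof}

\begin{pro}\label{P:II}
For a system of type \textup{(II)}, the ideal $J(V)$ is nilpotent.
\end{pro}

\begin{proof}
Write $\mathcal A=\Corr^0(V,V)$ and $I=I(V)$. Decompose $\pi_V$ and $\Delta_V-\pi_V$ into orthogonal primitive idempotents of the finite-dimensional algebra $\mathcal A$. Suppose that $J(V)$ is not nilpotent. Then its image in the largest semisimple quotient of $R(V)$ contains a simple factor. Hence one of our idempotents, say $e$, maps to a nonzero element of $J(V)$.

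If $e$ is a summand of $\Delta_V-\pi_V$, then over $\bar F$ it is a sum of products of cycles. Its class in $R(V_{\bar F})$ is then $V\times c$ with $\deg c=0$. This class has square zero, which is absurd. So $e$ is a summand of $\pi_V$, and so is $e^t$.

We have $e\in I+I^t$ and $e\notin I$. Since $e\mathcal Ae$ is a local ring, it follows that $e\in I^t$, that is, $e^t\in I$. Take $r$, $x$ and $y$ as in Lemma \ref{L:dual}. Replacing $y$ by $e^tye$, we have $y=\pi_Vy\pi_V$ and $e=xy=xe^ty$. There are three cases.
\begin{itemize}
\item If $r<0$, then $y$ has dimension at most two. It is supported on $D\times V$ for a divisor $D$, and so is $xy$. Thus $e\in I$.
\item If $r=0$, then $e=xe^ty\in I$, because $I$ is an ideal.
\item If $r>0$, then $e=xy$ is algebraically trivial by Lemma \ref{L:codim2}. Algebraically trivial self-correspondences are nilpotent \cite{voevodsky,voisinNil}, so $e=0$.
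\end{itemize}
Each case contradicts $e\notin I$.
\end{proof}

We can now prove part (a) of Theorem \ref{T:main}, in a more precise form.

\begin{teo}\label{T:three}
Let $X$ be a Calabi--Yau threefold of linear type over $K\subseteq\cx$, and let $Y$ be derived equivalent to $X$. Then $\pi_Yv_0\pi_X\colon\h^3(X)\to\h^3(Y)$ is an isomorphism, and $\h(X)\simeq\h(Y)$ over $K$.
\end{teo}

\begin{proof}
Fix ample line bundles on $X$ and $Y$ over $K$, and apply Proposition \ref{P:def} to a family exhibiting $X_\cx$ as being of linear type. The geometric generic fiber $X_\Omega$ is a Calabi--Yau threefold birational to $V_\Omega$, where $V$ is the generic zero locus of a system of type (I) or (II). By Propositions \ref{P:I} and \ref{P:II} and Lemma \ref{L:BI}, every element of $J(X_\Omega)\simeq J(V_\Omega)$ is nilpotent. Proposition \ref{P:crit} gives an isomorphism $\h^3(X_\Omega)\to\h^3(Y_\Omega)$.

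The ample classes extend over $B'$, and specialization is bijective on rational Picard groups, since these span the second cohomology. So our isomorphism specializes to $\pi_Yv_0\pi_X$. This morphism is defined over $K$ and invertible over $\cx$, hence invertible over $K$.

It remains to compare the other summands in \eqref{E:dec}. The correspondence $v$ identifies the Galois modules of cycles modulo numerical equivalence on $X_{\bar K}$ and $Y_{\bar K}$. The first is $\rat^{\oplus2}\oplus\NS(X_{\bar K})_\rat^{\oplus2}$, and similarly for the second. The Galois action factors through a finite group, so $\NS(X_{\bar K})_\rat\simeq\NS(Y_{\bar K})_\rat$.
\end{proof}

\section{Derived equivalent complete intersections}\label{S:ci}

Let $Z$ be a smooth projective complex variety whose motive is a sum of Lefschetz motives. Let $X\subset Z$ be a smooth Calabi--Yau complete intersection of dimension $n$, cut out by sections of very ample line bundles $L_i$. By the Lefschetz theorems, the image of $H^*(Z,\rat)$ in $H^*(X,\rat)$ is nondegenerate, and its orthogonal complement $H_{\rm van}(X)$ lies in degree $n$. Choose homogeneous cycles $\alpha_j$ and $\alpha_j^*$ on $Z$ that give dual bases of this image. Then
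\[
\pi=\Delta_X-\sum_j\alpha_j|_X\times\alpha_j^*|_X
\]
is an idempotent that projects the cohomology onto $H_{\rm van}(X)$. The same formula defines $\pi$ on every smooth member of the family.

\begin{pro}\label{P:ci}
If $Y$ is derived equivalent to $X$, then $\h(Y)$ is the direct sum of $(X,\pi)$ and of Lefschetz motives.
\end{pro}

\begin{proof}
Consider the system with $\V=\bigoplus L_i$ and $W=H^0(Z,\V)$, and let $V$ be its generic zero locus. The fiber square $\mathcal U\times_W\mathcal U$ of the universal zero locus is a vector bundle over the diagonal of $Z\times Z$, and also over its complement. Hence $\CH^*(V\times V)$ is spanned by the classes $\alpha\times\beta$ and $\Delta_*\alpha$, with $\alpha$ and $\beta$ restricted from $Z$. It follows that
\[
\pi\Corr^*(V,V)\pi\subseteq\rat\pi+\mathcal D(V)+\Corr^{>0}(V,V).
\]
The idempotent $\pi$ is not homologically trivial, since it acts as the identity on $H^{n,0}$. So the homologically trivial part of the left-hand side lies in $\mathcal D(V)+\Corr^{>0}(V,V)$, and is a nilpotent ring.

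Apply Proposition \ref{P:def} to the family of smooth zero loci. By Lemma \ref{L:BI},
\begin{equation}\label{E:nil}
\text{every homologically trivial element of }\pi\Corr^*(X_\Omega,X_\Omega)\pi\text{ is nilpotent.}
\end{equation}
We identify $X_\Omega$ and $Y_\Omega$ with very general complex fibers, and write $v$ and $w$ for the Mukai vectors there.

Let $T\subseteq H_{\rm van}(X_\Omega)$ be the smallest Hodge substructure containing the line $H^{n,0}$. It is simple. At a very general point, Hodge substructures remain Hodge substructures under parallel transport, with the same Hodge numbers. So $T$ is invariant under monodromy. Monodromy acts irreducibly on vanishing cohomology \cite[Thm.~3.27]{voisinbook}, whence $T=H_{\rm van}(X_\Omega)$.

For $r\neq0$, the component $v_r$ kills $H^{n,0}$ for reasons of Hodge type, and so it kills $T$. Thus $T'=v_*T$ is a Hodge substructure of $H^n(Y_\Omega,\rat)$ isomorphic to $T$, and it contains no nonzero Hodge class. We have $H^*(Y_\Omega,\rat)=T'\oplus A'$, where $A'$ is the image under $v_*$ of the classes coming from $Z$. The elements of $A'$ are sums of algebraic classes. Therefore $A'$ is the span of all Hodge classes; in particular it is graded and orthogonal to $T'$. Choose homogeneous cycles $\beta_j$ and $\beta_j^*$ giving dual bases of $A'$, and put
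\[
\pi'=\Delta_{Y_\Omega}-\sum_j\beta_j\times\beta_j^*.
\]
This idempotent projects onto $T'$, and $(Y_\Omega,\Delta-\pi')$ is a sum of Lefschetz motives.

Put $\bar v=\pi'v\pi$ and $\bar w=\pi w\pi'$. Since $T$ and $T'$ contain no nonzero algebraic class, we have $\pi-\bar w\bar v\in\mathcal D(X_\Omega)$ and $\pi'-\bar v\bar w\in\mathcal D(Y_\Omega)$. So $\bar v$ is invertible as an ungraded correspondence from $(X_\Omega,\pi)$ to $(Y_\Omega,\pi')$. Conjugating by it, we see that \eqref{E:nil} also holds for $(Y_\Omega,\pi')$.

Both motives have cohomology only in degree $n$. Hence $\bar v$ and $\bar w$ are homologically equivalent to $\bar v_0$ and $\bar w_0$. The elements $\pi-\bar w_0\bar v_0$ and $\pi'-\bar v_0\bar w_0$ are then homologically trivial, hence nilpotent. It follows that
\begin{equation}\label{E:iso}
\pi'v_0\pi\colon(X_\Omega,\pi)\longrightarrow(Y_\Omega,\pi')
\end{equation}
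is an isomorphism. Specializing to $b'$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By \cite{BO} and the known cases of curves and surfaces \cite{huyK3,FV}, we may assume that $X$ is Calabi--Yau of dimension $n\geq3$. Let $H$ be the hyperplane class on $X$, and let $L$ be an ample class on $Y$ defined over $K$. Run the proof of Proposition \ref{P:ci} with $Z=\mathbb P^N$, extending $L$ over $B'$. The space $A'$ has dimension $n+1$, so it is spanned by the powers of $L$. We may therefore take
\[
\pi=\Delta-\frac1{\deg H^n}\sum_{i=0}^nH^i\times H^{n-i},\qquad
\pi'=\Delta-\frac1{\deg L^n}\sum_{i=0}^nL^i\times L^{n-i}.
\]
The specialization of \eqref{E:iso} is then defined over $K$, so it is an isomorphism over $K$. On both sides the complementary summand is $\bigoplus_{i=0}^n\LL^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
By Proposition \ref{P:ci}, the two motives can differ only in the multiplicities of the Lefschetz motives $\LL^p$. The difference of these multiplicities is
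\[
\delta_p=b_{2p}(X)-b_{2p}(Y)=h^{p,p}(X)-h^{p,p}(Y),
\]
and all other Hodge numbers agree. This settles the case of equal Betti numbers. It remains to show that all $\delta_p$ vanish when $n\leq6$.

We have $\delta_0=0$ and $\delta_p=\delta_{n-p}$. Also $\sum_p\delta_p=0$, since $v$ is invertible. The Libgober--Wood identity \cite{LW} for an $n$-fold with $c_1=0$ reads
\[
\sum_{p,q}(-1)^{p+q}\Big(\big(p-\tfrac n2\big)^2-\tfrac n{12}\Big)h^{p,q}=0 .
\]
It gives $\sum_p(p-\frac n2)^2\delta_p=0$. For $n\leq5$, these relations force every $\delta_p$ to vanish. For $n=6$ they read $2\delta_1+2\delta_2+\delta_3=0$ and $4\delta_1+\delta_2=0$. In even dimension, the sum of the $h^{p,p}$ with $p$ even is a derived invariant \cite[Cor.~3.2]{abuaf}. Hence $\delta_2=0$, and then $\delta_1=\delta_3=0$.
\end{proof}

\end{document}
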